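\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}{\nabla_H}
\newcommand{\dH}{\operatorname{div}_H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ini}{\mathrm{in}}

\title[Large free-surface flows in the hydrostatic regime]{Global regularity for large data of the free-surface Navier--Stokes equations in the hydrostatic regime}
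\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free surface, primitive equations, hydrostatic approximation, rigid lid, global existence, modified height}

\begin{document}
\begin{abstract}
Global strong solutions with arbitrarily large initial velocity are constructed for the three-dimensional anisotropic Navier--Stokes equations under a free surface without surface tension, provided that the aspect ratio $\eps$ and the Froude number $\delta$ satisfy $\eps^2\le\delta\ll1$. For all times, they stay within $O(\delta)$ of the solution of the primitive equations with a rigid lid. The main obstacle is half a derivative of the surface, which the viscosity requires and which the trace theorem supplies only at the cost of a factor $1/\eps$. We recover it through Alinhac's good unknown and a modified height. A Rellich identity makes this correction uniform in $\eps$, and a frequency cutoff makes it uniform in $\delta$.
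\end{abstract}
\maketitle

\section{Introduction}

The classical model of ocean circulation rests on two simplifications of the Navier--Stokes equations with a free surface. Since the ocean is shallow, the vertical momentum equation is replaced by hydrostatic balance. Since surface waves are much faster than currents, the surface is replaced by a rigid lid. The outcome is the system of primitive equations \cite{LTW}, which has global strong solutions for data of any size by the theorem of Cao and Titi \cite{CT}.

Once the rigid lid is granted, the first simplification is well understood. Li and Titi \cite{LT} proved that for small aspect ratio the anisotropic Navier--Stokes equations inherit the global regularity of the primitive equations, and converge to them uniformly in time. To our knowledge, it has remained open whether the same holds for the free boundary problem from which the model is derived. This problem is stated in Section~\ref{sec:setting}.

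Theorem~\ref{thm:main} answers the question affirmatively when the aspect ratio $\eps$ and the Froude number $\delta$ satisfy $\eps^2\le\delta\le\delta_0$. The threshold $\delta_0$ depends only on the size of the data, and $\eps$ may be arbitrarily small for fixed $\delta$. The theorem gives global regularity for large three-dimensional free-surface flows, and it justifies both simplifications together on the whole time axis.

The central idea comes from the work of Z\"ochling \cite{Z} on local smooth solutions of the compressible primitive equations with a vacuum boundary. There, Alinhac's good unknown \cite{A}, used for viscous free surfaces in \cite{MR}, removes the highest derivatives of the height from the interior. The height is then modified by an elliptic inverse applied to the velocity, which gains half a derivative. The estimates of \cite{Z} for this inverse come from integrating a hydrostatic equation over a vertical column. In our problem the pressure is not hydrostatic, and we use instead a Rellich identity for the dual Stokes problem. Identities of this type are classical for elliptic systems, see \cite{DKV}. Two more points are needed. Gravity is of size $\delta^{-2}$, so we apply the correction only at frequencies above $1/\delta$. Moreover, we use the sign with which gravity enters the modified height equation to obtain a bound for all times. The correction and the splitting of frequencies are reminiscent of the effective velocity for compressible fluids \cite{Has}.

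In fixed domains, the hydrostatic limit was first justified for weak solutions in \cite{AG}. After \cite{LT}, maximal regularity methods were introduced in \cite{F1}, no-slip walls were treated in \cite{FGK}, and other scalings of the viscosity in \cite{LTY,F2}. The use of a singular limit to produce large global solutions goes back at least to \cite{RS}. Our comparison with the limit flow is of the same kind as in \cite{LT,DM}.

For viscous free surfaces without surface tension, local solutions were constructed in \cite{B}. Global periodic solutions near equilibrium were obtained in \cite{Hat,GT}. From \cite{GT} we take the principle that bounded high norms give decay of low norms, which in turn keeps the high norms bounded. Viscous shallow water equations were derived from the free boundary problem for prepared data in \cite{BN}. In \cite{LL}, primitive equations with a free surface were derived formally and solved globally near equilibrium. None of these works gives global solutions with a large general initial velocity.

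The article proceeds as follows. Sections~\ref{sec:setting} and~\ref{sec:main} contain the equations and the theorem, and Section~\ref{sec:trans} moves the problem to a fixed domain. Section~\ref{sec:est} starts from a toy model and then treats the linear problems, the rigid-lid solution, the energy and the modified height. Section~\ref{sec:global} combines these estimates.

\section{Setting of the problem}\label{sec:setting}

Consider a layer of mean depth $\eps\le1$ over $\T^2$, with horizontal eddy viscosity $1$, vertical eddy viscosity $\eps^2$ and gravity $g$. Its Froude number is $\delta=(g\eps)^{-1/2}$. After dividing the vertical coordinate and the vertical velocity by $\eps$, the fluid occupies
\[
\Omega_\eta(t)=\{(x,y)\mid x\in\T^2,\ 0<y<1+\eta(t,x)\}.
\]
The subscript $H$ marks horizontal derivatives and components, and horizontal vectors are identified with vectors whose third component is zero. The velocity $u=(v,w)$ and the pressure $p$ satisfy
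\begin{equation}\label{NS}
\left\{\begin{aligned}
v_t+u\cdot\nabla v-\Delta v+\nH p&=0&&\text{in }\Omega_\eta(t),\\
\eps^2(w_t+u\cdot\nabla w-\Delta w)+p_y&=-\delta^{-2}&&\text{in }\Omega_\eta(t),\\
\dv u&=0&&\text{in }\Omega_\eta(t).
\end{aligned}\right.
\end{equation}
With $N=(-\nH\eta,1)$, the boundary conditions are
\begin{equation}\label{BC}
\left\{\begin{aligned}
\eta_t=u\cdot N,\quad N\cdot\nabla v=-p\nH\eta,\quad \eps^2N\cdot\nabla w&=p&&\text{at }y=1+\eta,\\
w=0,\quad v_y&=0&&\text{at }y=0.
\end{aligned}\right.
\end{equation}
Thus the surface moves with the fluid, the traction associated with the anisotropic viscosity vanishes on it, and the fluid slips along the bottom. The integrals $\int_{\T^2}\eta$ and $\int_{\Omega_\eta}v$ are conserved. We define the nonhydrostatic pressure $q$ by
\[
p=\delta^{-2}(1+\eta-y)+q.
\]

The limit problem is posed on $\Omega=\T^2\times(0,1)$, whose vertical coordinate is called $z$. It consists of the rigid-lid primitive equations
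\begin{equation}\label{PE}
\left\{\begin{aligned}
&v^0_t+u^0\cdot\nabla v^0-\Delta v^0+\nH\pi=0,\qquad w^0=-\int_0^z\dH v^0,\\
&\dH\int_0^1v^0\,dz=0,\qquad v^0_z|_{z=0,1}=0,
\end{aligned}\right.
\end{equation}
where $u^0=(v^0,w^0)$ and $\pi=\pi(t,x)$ has mean zero.

\section{Main result}\label{sec:main}

Let $\Lambda=(1-\Delta_H)^{1/2}$ and $E=\operatorname{diag}(1,1,\eps)$. We write
\[
|h|_k=\|\Lambda^kh\|_{L^2(\T^2)}\quad\text{and}\quad\|f\|_{k,j}=\|\Lambda^kf\|_{H^j(\Omega)},
\]
and denote the space with the second norm by $H^{k,j}$. Functions on $\Omega_\eta$ are regarded as functions on $\Omega$ through
\begin{equation}\label{chart}
y=z+\chi(t,x,z),\qquad\chi=z^2e^{-(1-z)\Lambda}\eta.
\end{equation}
A solution on $[0,T]$ is called strong if $\chi_z>-1$ and
\[
\eta\in C([0,T];H^{23/2}),\quad u\in H^1(0,T;H^{10,0})\cap L^2(0,T;H^{10,2}),\quad q\in L^2(0,T;H^{10,1}).
\]

\begin{asu}[Initial data]\label{asu}
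Let $K\ge1$. The initial velocity for \eqref{PE} satisfies
\[
\|v^0_\ini\|_{13,1}\le K,\qquad\dH\int_0^1v^0_\ini\,dz=0,\qquad\int_\Omega v^0_\ini=0.
\]
The initial velocity $u_\ini$ for \eqref{NS} is divergence free in $\Omega_{\eta_\ini}$, and $w_\ini$ vanishes at the bottom. The integrals $\int_{\T^2}\eta_\ini$ and $\int_{\Omega_{\eta_\ini}}v_\ini$ are zero, and
\[
\|E(u_\ini-u^0_\ini)\|_{10,1}\le K\delta,\qquad|\eta_\ini|_{23/2}\le K\delta^2.
\]
\end{asu}

\begin{thm}\label{thm:main}
For every $K\ge1$ there are $\delta_0,C>0$ with the following property. If $0<\eps^2\le\delta\le\delta_0$ and the data satisfy Assumption~\ref{asu}, then \eqref{NS}, \eqref{BC} has a unique strong solution on $[0,\infty)$. It satisfies
\begin{equation}\label{conv}
\sup_{t\ge0}\big(\|v-v^0\|_{10,0}+\|w-w^0\|_{9,0}+\delta^{-1}|\eta|_{10}\big)+\|v-v^0\|_{L^2(0,\infty;H^{10,1})}\le C\delta
\end{equation}
and
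\begin{equation}\label{decay}
\|Eu(t)\|_{3,1}+\delta^{-2}|\eta(t)|_4\le C(1+t)^{-3}.
\end{equation}
\end{thm}

\begin{rem}
Take any smooth $v^0_\ini$ with mean zero whose vertical average is divergence free. Then $\eta_\ini=0$ and $u_\ini=u^0_\ini$ are admissible for all $\eps$ and $\delta$. No smallness, symmetry or compatibility with the stress conditions is required. Zero momentum only fixes a Galilean frame, and $\delta^2$ is the size of the elevation that balances the lid pressure $\pi$. The theorem does not cover $\delta<\eps^2$, initial elevations much larger than $\delta^2$, or other closures of the eddy stress. The Sobolev indices are not optimized.
\end{rem}

\section{Transformation to the fixed domain}\label{sec:trans}

Constants in $\lesssim$ are independent of $\eps$, $\delta$ and the time interval. The letter $c_0$ denotes a small absolute constant, which we decrease finitely many times. The trace on $\Gamma=\{z=1\}$ is written $f_\Gamma$, and we set $[f]_k=\sup_z|f(\cdot,z)|_k$. Then
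\begin{equation}\label{trace}
[f]_{k+1/2}\lesssim\|f\|_{k,1}\quad\text{and}\quad[f]_k^2\lesssim\|f\|_{k,0}\|f\|_{k,1}.
\end{equation}
Young's inequality for Fourier series gives, for $|k|\le2$, $r\ge0$ and horizontal multi-indices $\alpha,\alpha'$,
\begin{equation}\label{prod}
|fg|_k\lesssim|f|_2|g|_k,\qquad
|\partial^\alpha f\,\partial^{\alpha'} g|_r\lesssim|f|_2|g|_{r+|\alpha+\alpha'|}+|g|_2|f|_{r+|\alpha+\alpha'|}.
\end{equation}
On $\Omega$ we apply \eqref{prod} at fixed $z$, and measure one factor of each product in $[\cdot]$ and the other in $L^2(dz)$. In particular, $H^{k,1}$ is an algebra for $k\ge2$.

Let $J=1+\chi_z$. The physical derivatives become the commuting operators
\[
D_j=\partial_j-J^{-1}(\partial_j\chi)\partial_z\quad(j=1,2),\qquad D_3=J^{-1}\partial_z,
\]
and $JDf\cdot Dg=A\nabla f\cdot\nabla g$ with
\[
A=\begin{pmatrix}JI_2&-\nH\chi\\-\nH\chi^\top&(1+|\nH\chi|^2)/J\end{pmatrix}.
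\]
Below, $a$ stands for any entry of $A-I$. It is a power series in $\nabla\chi$ without constant term, and it vanishes at $z=0$. If $|\eta|_5\le c_0$, then \eqref{chart} and \eqref{prod} give
\begin{equation}\label{coef}
[a]_k+\|a\|_{k+1/2,0}\lesssim|\eta|_{k+1}\qquad(k\ge0).
\end{equation}

We use the unknown $U=Eu$ and test functions $\Phi=E\phi$ in
\[
\cV=\{\Phi\in H^1(\Omega)^3\mid\Phi_3|_{z=0}=0\}.
\]
With the stress $\mathsf T_{ij}=E_{ii}^2D_ju_i-q\delta_{ij}$, and summation over repeated indices, we define
\begin{align*}
\Dv_\chi\Phi&=JD\cdot\phi=\dH\Phi_H+\eps^{-1}\partial_z\Phi_3+\chi_z\dH\Phi_H-\nH\chi\cdot\partial_z\Phi_H,\\
\cS_\chi(U,q;\Phi)&=\int_\Omega J\,\mathsf T_{ij}D_j\phi_i=\int_\Omega A\nabla U_i\cdot\nabla\Phi_i-q\Dv_\chi\Phi.
\end{align*}
The problem \eqref{NS}, \eqref{BC} then reads
\begin{equation}\label{weak}
\left\{\begin{aligned}
&\int_\Omega(JP+\cC)\cdot\Phi+\cS_\chi(U,q;\Phi)=0\quad\text{for all }\Phi\in\cV,\\
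&U\in\cV,\qquad\Dv_\chi U=0,\\
&\eta_t=w_\Gamma-v_\Gamma\cdot\nH\eta,
\end{aligned}\right.
\end{equation}
where
\[
P=U_t+\delta^{-2}\nH\eta,\qquad\cC=Jv\cdot\nH U+\omega U_z,\qquad\omega=w-v\cdot\nH\chi-\chi_t.
\]
The divergence condition implies
\begin{equation}\label{omega}
\omega=-\dH\int_0^zJv-\chi_t\quad\text{and}\quad\eta_t=-\dH\int_0^1Jv\,dz.
\end{equation}
To separate the flat operators, we write
\begin{equation}\label{FG}
\cS_\chi(U,q;\Phi)=\cS_0(U,q;\Phi)+\int_\Omega F:\nabla\Phi,\qquad\Dv_\chi U=\Dv_0U-G.
\end{equation}
The entries of $F$ and $G$ are sums of products $aX$, where $X$ is an entry of $(\nabla U,q)$. Their coefficients do not depend on $\eps$. Moreover,
\[
G=\dv R\quad\text{with}\quad R=(-\chi_zv,\ \nH\chi\cdot v).
\]

\section{Uniform estimates for the transformed problem}\label{sec:est}

\subsection{The toy model}
This subsection is only meant as motivation. Set $\eps=0$, let $h$ be a highest derivative of $\eta$, and keep the terms
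\[
v_t-\Delta v+\delta^{-2}\nH h=0,\qquad v_z|_{z=1}=b,\qquad v_z|_{z=0}=0,\qquad h_t+\dH\int_0^1v\,dz=0.
\]
The datum $b$ represents $(\nH v^0)\nH h$. The energy estimate therefore needs $h\in H^{1/2}$, whereas the dissipation controls $h_t$ only in $L^2$. Averaging the first equation shows that $\beta=\Delta_H^{-1}\dH\int_0^1v\,dz$ satisfies
\[
(h+\beta)_t+\delta^{-2}h=\Delta_H^{-1}\dH b.
\]
The right-hand side is as regular as $h$. This is the mechanism of \cite{Z}. Testing with $h+\beta$ leaves an error $\delta^{-2}|\beta|^2$, which is small only at high frequencies. At low frequencies, the potential energy $\delta^{-2}|h|_0^2$ provides the missing control.

\subsection{The linear problems}\label{sec:lin}
Let $\cR G=\nabla\varphi$, where $\Delta\varphi=G$, $\varphi_\Gamma=0$ and $\varphi_z|_{z=0}=0$. Then $\Dv_0E\cR G=G$, and $E\cR G$ satisfies both bottom conditions. For $j=0,1$ and $R_3|_{z=0}=0$, we have
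\begin{equation}\label{R}
\|\cR G\|_{k,j+1}\lesssim\|G\|_{k,j}\quad\text{and}\quad\|\cR\dv R\|_{k,0}\le\|R\|_{k,0}.
\end{equation}
We put $\cV_0=\{\Phi\in\cV\mid\Dv_0\Phi=0\}$ and $\overline\Phi=\int_\Omega\Phi_H$. For a functional $\cF$ on $\cV$, let $\|\cF\|_{*,k}$ be the norm of $\cF\circ\Lambda^k$ in $\cV^*$. Thus the functional $\int_\Omega f\cdot\Phi+F:\nabla\Phi$ has norm at most $C(\|f\|_{k-1,0}+\|F\|_{k,0})$. We first consider the stationary problem
\begin{equation}\label{stat}
\cS_\chi(U,q;\Phi)+\overline U\cdot\overline\Phi=\cF(\Phi)\quad(\Phi\in\cV),\qquad\Dv_\chi U=G,
\end{equation}
with arbitrary data $\cF$ and $G$.

\begin{lem}\label{lem:stat}
Let $|\eta|_5\le c_0$ and $0\le k\le2$. Then \eqref{stat} has a unique solution in $\cV\times L^2(\Omega)$, and
\begin{equation}\label{statest}
\|U\|_{k,1}+\|q\|_{k,0}+|w_\Gamma|_k\lesssim\|\cF\|_{*,k}+\|G\|_{k,0}.
\end{equation}
If $G=0$ and $\cF(\Phi)=\int_\Gamma b\cdot\Phi\,dx$, then also
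\begin{equation}\label{hidden}
|w_\Gamma|_{1/2}\lesssim|b|_{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\chi=0$. We subtract $E\cR G$ and apply the Lax--Milgram lemma on $\cV_0$. The tests $E\cR g$ with $g\in L^2(\Omega)$ then define and bound $q$. Since the problem commutes with $\Lambda^k$, this bounds $U$ and $q$ at order $k$. By \eqref{prod} and \eqref{coef}, the perturbations in \eqref{FG} have norm $O(|\eta|_3)$ in the same spaces. A Neumann series therefore covers $\chi\ne0$. The bound for $w_\Gamma$ follows from
\[
w_\Gamma=\int_0^1(G-J\dH v+\nH\chi\cdot v_z)\,dz.
\]

To prove \eqref{hidden}, fix a smooth function $\psi$ on $\T^2$. Let $(U^*,q^*)$ solve \eqref{stat} with $G=0$ and
\[
\cF(\Phi)=\int_\Gamma\psi\,\phi\cdot N\,dx=\int_\Omega\psi\Dv_\chi\Phi-\int_\Omega\psi\dH(J\Phi_H).
\]
Applying \eqref{statest} to $(U^*,q^*+\psi)$ gives
\[
\|U^*\|_{0,1}+\|q^*\|_{0,0}\lesssim|\psi|_0,
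\]
and also $(U^*,q^*)\in H^{1,1}\times H^{1,0}$. Modulo functions in $L^2(\Omega)$, the equations say that
\[
A_{33}v^*_{zz}=-q^*_z\nH\chi,\qquad\eps^2A_{33}w^*_{zz}=q^*_z,\qquad w^*_{zz}=\nH\chi\cdot v^*_{zz}.
\]
Hence $(I_2+\eps^2\nH\chi\otimes\nH\chi)v^*_{zz}\in L^2$, and so $(U^*,q^*)\in H^2\times H^1$.

In the physical domain, the stress of this solution satisfies $\dv\mathsf T^*=\overline{U^*}/J$, and $\mathsf T^*N=\psi N$ on the surface. We multiply by $y\,u^*_y$, which is divergence free up to the term $w^*_y$ and vanishes at the bottom. Integration by parts gives the Rellich identity
\begin{align*}
\frac12\int_{\T^2}(1+\eta)|DU^*|^2_\Gamma\,dx={}&\int_{\T^2}(1+\eta)\,\psi\,N\cdot(u^*_y)_\Gamma\,dx\\
&+\int_{\Omega_\eta}\Big(\frac12|DU^*|^2-|U^*_y|^2+q^*w^*_y-\frac yJ\,\overline{U^*}\cdot v^*_y\Big).
\end{align*}
Since $w^*_y=-D_1v_1^*-D_2v_2^*$, every derivative of $u^*$ on the right is bounded by $|DU^*|$, with no factor $1/\eps$. Consequently $|U^*_\Gamma|_1\lesssim|\psi|_0$.

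Now let $U$ be the solution for a smooth boundary load $b$. By symmetry,
\[
\int_\Gamma\psi\,u\cdot N\,dx=\int_\Gamma b\cdot U^*\,dx,\qquad\text{so that}\qquad|u_\Gamma\cdot N|_0\lesssim|b|_{-1}.
\]
For $j=1,2$, the pair $\partial_j(U,q)$ solves \eqref{stat} with the load $\partial_jb$ and with additional data of the form $(\partial_ja)X$. These are bounded in $L^2(\Omega)$ by $C|b|_{-1/2}$. The last inequality and \eqref{statest} thus give $|u_\Gamma\cdot N|_1\lesssim|b|_0$. Interpolation yields $|u_\Gamma\cdot N|_{1/2}\lesssim|b|_{-1/2}$. Finally, $w_\Gamma=u_\Gamma\cdot N+v_\Gamma\cdot\nH\eta$ and $|v_\Gamma|_{1/2}\lesssim|b|_{-1/2}$.
\end{proof}

We define $B_\chi Y$ as the trace $w_\Gamma$ of the solution of \eqref{stat} with $G=0$ and $\cF(\Phi)=\int_\Omega JY\cdot\Phi$. For $0\le k\le2$, the Neumann series gives
\begin{equation}\label{B}
|B_\chi Y|_k\lesssim\|Y\|_{k-1,0},\qquad|(B_\chi-B_{\chi'})Y|_k\lesssim|\eta-\eta'|_3\|Y\|_{k-1,0}.
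\end{equation}
The operator $\Theta h=B_0\nH h$ is a bounded Fourier multiplier on $L^2(\T^2)$. It is nonnegative, because the corresponding solution of \eqref{stat} satisfies
\[
\int_{\T^2}h\,\Theta h=\int_\Omega\nH h\cdot v=\|\nabla U\|_{0,0}^2+|\overline U|^2.
\]

We turn to the evolution problem. On an interval $I=[t_0,t_1]$ of length at most $2$, we use the norms
\begin{align*}
\|U\|_{\mathbb E^k}&=\|U\|_{L^\infty H^{k,1}}+\|U\|_{L^2H^{k,2}}+\|U_t\|_{L^2H^{k,0}},\\
\|b\|_{\mathbb B^k}&=\|b\|_{L^2H^{k+1/2}}+\|1_Ib\|_{H^{1/4}(\mathbb R;H^k)},\\
\|(U,q)\|_{\mathbb X^k}&=\|U\|_{\mathbb E^k}+\|q\|_{L^2H^{k,1}}+\|q_\Gamma\|_{\mathbb B^k},\\
\|\eta\|_{\mathbb H^k}&=\|\eta\|_{L^\infty H^{k+3/2}}+\|\eta_t\|_{L^3H^{k+1/2}}.
\end{align*}
The parabolic trace theorem \cite[Chapter~4]{LM} gives $\|(\nabla U)_\Gamma\|_{\mathbb B^k}\lesssim\|U\|_{\mathbb E^k}$. Its constant is independent of $I$. Indeed, $U$ can be extended from both endpoints by $e^{-s(1-\Delta)}$ with Neumann conditions, and multiplication by $1_I$ is uniformly bounded on $H^{1/4}(\mathbb R)$.

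\begin{lem}\label{lem:mr}
Let $k\in\{2,3,10\}$ and $\|\eta\|_{\mathbb H^k}\le c_0$. Let $U(t_0)\in H^{k,1}\cap\cV$ satisfy the constraint at $t_0$. Then the problem
\begin{equation}\label{lin}
\int_\Omega JU_t\cdot\Phi+\cS_\chi(U,q;\Phi)=\int_\Omega f\cdot\Phi\quad(\Phi\in\cV),\qquad\Dv_\chi U=0,
\end{equation}
has a unique solution in $\mathbb X^k$, and
\[
\|(U,q)\|_{\mathbb X^k}\lesssim\|U(t_0)\|_{k,1}+\|f\|_{L^2H^{k,0}}.
\]
On bounded sets, the solution is a Lipschitz function of $(\eta,f)\in\mathbb H^k\times L^2H^{k,0}$ when $\eta(t_0)$ and $U(t_0)$ are fixed.
\end{lem}

\begin{proof}
Let first $\chi=0$, and allow a divergence $G$ and a boundary load $U_z-\eps^{-1}q(0,0,1)=b$ on $\Gamma$. We claim that the estimate holds with $\|\cR G\|_{\mathbb E^k}+\|b\|_{\mathbb B^k}$ added on the right. It suffices to take $k=0$.

Subtracting $E\cR G$ removes $G$. To remove $b_H$, we subtract $E(\Psi_z,-\dH\Psi)$. Here $\Psi$ is defined by its Fourier transform in $(t,x)$,
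\[
\widehat\Psi(\tau,l,z)=\tfrac12(1-z)^2\vartheta(z)e^{-(1-z)\sqrt{1+|\tau|+|l|^2}}\ \widehat{1_Ib_H}(\tau,l),
\]
with a cutoff $\vartheta$ equal to $0$ near $z=0$ and to $1$ near $z=1$. We have $\Psi=\Psi_z=0$ and $\Psi_{zz}=b_H$ on $\Gamma$. Plancherel's theorem bounds $\Psi$ in $L^2H^3\cap H^1H^1$ by $C\|b\|_{\mathbb B^0}$. To remove $b_3$, we add to $q$ the product of $\eps$ and an extension of $b_3$ to $L^2H^1$. This produces a force of size $C\|b\|_{\mathbb B^0}$.

In the remaining problem, the form $\int\nabla U:\nabla\Phi$ on $\cV_0$ defines a nonnegative selfadjoint operator in the $L^2$ closure of $\cV_0$. The spectral theorem bounds $U$ in $H^1L^2\cap L^\infty H^1$. Then \eqref{statest} bounds $(U,q)$ in $L^2(H^{1,1}\times H^{1,0})$. We read off $\partial_z^2U_3=-\eps\dH v_z$ from the constraint, and $v_{zz}$ and $q_z$ from the momentum equations. The boundary condition $q_\Gamma=\eps(\partial_zU_3-b_3)$ completes the proof of the claim.

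For general $\chi$, the perturbation consists of the force $\dv F-\chi_zU_t$, the boundary load $-(F_{i3})_\Gamma$ and the divergence $G=\dv R$. The space $L^\infty H^{k,1}\cap W^{1,3}H^{k,0}$ is an algebra. In it, $a$ is a Lipschitz function of $\eta\in\mathbb H^k$ that vanishes for $\eta=0$. By \eqref{trace}, $a_\Gamma\in C^{1/3}(I;H^k)$, so it is a multiplier of $H^{1/4}(\mathbb R;H^k)$. Together with \eqref{R}, this bounds the perturbation in the norms of the claim by $C\|\eta\|_{\mathbb H^k}\|(U,q)\|_{\mathbb X^k}$, and gives the same bound for differences in $\eta$. The contraction principle on the set of pairs with the given initial value proves the lemma.
\end{proof}

The next result is needed only for fixed $\eps$ and $\delta$.

\begin{prop}[Local solutions]\label{prop:loc}
Let $|\eta(0)|_{23/2}\le c_0/2$, and let $U(0)\in H^{10,1}\cap\cV$ satisfy the constraint. Then \eqref{weak} has a unique strong solution on an interval whose length depends only on $\eps$, $\delta$ and an upper bound for $\|U(0)\|_{10,1}$.
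\end{prop}

\begin{proof}
In this proof, constants may depend on these three quantities. Consider the pairs $(\eta,U')$ on $[0,T]$ with the given $\eta(0)$, with $\|\eta\|_{\mathbb H^{10}}\le c_0$ and with $\|U'\|_{\mathbb E^{10}}\le M$. Let $U$ solve \eqref{lin} with $f=-\delta^{-2}J\nH\eta-\cC(\eta,U')$. Let $\hat\eta$ solve
\[
\hat\eta_t+v_\Gamma\cdot\nH\hat\eta=w_\Gamma,\qquad\hat\eta(0)=\eta(0).
\]
By \eqref{prod}, $\|f\|_{L^2H^{10,0}}\le C(M)T^{1/6}$. Hence $\|U\|_{\mathbb E^{10}}\le M$ for a suitable $M$ and small $T$, and $u_\Gamma$ is bounded in $L^2H^{23/2}\cap L^\infty H^{21/2}$.

For $s\ge3$, the equation $h_t+v\cdot\nH h=r$ with $v,r\in L^1H^s$ has a unique solution in $CH^s$, and
\[
|h(t)|_s\le\Big(|h(0)|_s+\int_0^t|r|_s\Big)\exp\Big(C\int_0^t|v|_s\Big),
\]
see \cite[Chapter~3]{BCD}. Thus $\|\hat\eta\|_{\mathbb H^{10}}\le c_0/2+CT^{1/3}\le c_0$. For the differences of two such pairs, the same estimates at order $2$ give
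\[
\|U_1-U_2\|_{\mathbb E^2}\le C\|\eta_1-\eta_2\|_{\mathbb H^2}+CT^{1/6}\|U'_1-U'_2\|_{\mathbb E^2},\qquad
\|\hat\eta_1-\hat\eta_2\|_{\mathbb H^2}\le CT^{1/3}\|U_1-U_2\|_{\mathbb E^2}.
\]
For small $T$, the map $(\eta,U')\mapsto(\hat\eta,U)$ is therefore a contraction for the norm $T^{-1/6}\|\eta\|_{\mathbb H^2}+\|U'\|_{\mathbb E^2}$. The set of pairs is complete for this norm by weak compactness. Every strong solution has $q_\Gamma\in\mathbb B^{10}$ by the last surface condition in \eqref{BC}. It is thus a fixed point on a short interval, which proves uniqueness.
\end{proof}

\subsection{The rigid-lid solution}
From now on, constants may depend on $K$. We use the following result of \cite{CT}, in the form given in \cite[Section~3]{LT} after even reflection in $z$. For data in $H^1$ satisfying the two integral conditions of Assumption~\ref{asu}, the system \eqref{PE} has a unique global strong solution. Moreover, the quantity
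\[
\sup_{t\ge0}\|v^0\|_{H^1}^2+\int_0^\infty\|v^0\|^2_{H^2}\,dt
\]
is bounded in terms of $\|v^0_\ini\|_{H^1}$.

To propagate horizontal regularity, note that \eqref{trace} and $H^{1/2}(\T^2)\subset L^4(\T^2)$ give
\[
\Big\|f\cdot\nH g-\Big(\int_0^z\dH f\Big)g_z\Big\|_{0,0}\lesssim\|f\|_{1/2,1}\|g\|_{1/2,1},\qquad\|f\|^2_{1/2,1}\lesssim\|f\|_{H^1}\|f\|_{H^2}.
\]
Put $N_\alpha=\|\partial^\alpha v^0\|_{1/2,1}$ for a horizontal multi-index with $|\alpha|\le13$. We apply $\partial^\alpha$ to \eqref{PE}, with the last derivative first taken as a difference quotient, and test with $-\Delta\partial^\alpha v^0$. The pressure drops out. Since $v^0$ has mean zero, we obtain
\[
\frac d{dt}\|\nabla\partial^\alpha v^0\|_{0,0}^2+c\|\partial^\alpha v^0\|^2_{H^2}\lesssim N_0^4\|\nabla\partial^\alpha v^0\|_{0,0}^2+\sum_{0<\alpha'<\alpha}N_{\alpha'}^2N_{\alpha-\alpha'}^2.
\]
We know that $N_0^4$ is integrable. Gronwall's inequality and induction on $|\alpha|$ thus bound $e^{ct}\partial^\alpha v^0$ in $L^\infty H^1\cap L^2H^2$, for some $c>0$. The pressure is
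\[
\pi=-\Delta_H^{-1}\dH\dH\int_0^1v^0\otimes v^0\,dz.
\]
The equation then bounds $v^0_t$, and this formula bounds $\pi_t$. We have proved the following.

\begin{lem}\label{lem:PE}
The function $\rho=\|v^0\|_{13,2}+\|v^0_t\|_{13,0}+|\pi|_{13}+|\pi_t|_{13}$ satisfies
\[
\sup_{t\ge0}e^{ct}\big(\|v^0\|_{13,1}+|\pi|_{13}\big)+\int_0^\infty e^{2ct}\rho^2\,dt\le C.
\]
\end{lem}

\subsection{The energy estimates}
Set $n=11$, and consider a strong solution on $[0,T]$ with data as in Assumption~\ref{asu}. With $G$ as in \eqref{FG}, we define
\[
U^0=Eu^0,\qquad\ell=\cR G,\qquad V=U-U^0-E\ell\in\cV_0,\qquad\theta=\eta-\delta^2\pi.
\]
For $k\le n$ and $I_t=[\max(0,t-1),t]$, let
\begin{align*}
\cE_k^2&=\|V\|_{k,0}^2+\delta^{-2}|\theta|_k^2,\qquad\cD_k=\|V\|^2_{k,1}+\cE_{k-1}^2,\\
Z_k&=\|U\|_{k-1,2}+\|U_t\|_{k-1,0}+\|q\|_{k-1,1}+\delta^{-2}|\eta|_k,\\
M_k(t)&=\|Z_k\|_{L^2(I_t)}+\sup_{I_t}\big(\|U\|_{k-1,1}+\delta^{-2}|\eta|_k\big).
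\end{align*}
For the rest of this section, $\delta$ is small and we assume that, for $t\in[0,T]$,
\begin{equation}\label{boot}
\begin{gathered}
\cE_n(t)^2+\int_0^t\|V\|_{n,1}^2\le\delta^{2/5},\qquad|\eta(t)|_{n+1/2}\le\delta^{1/4},\\
M_4(t)\le\delta^{-1/10}(1+t)^{-3},\qquad M_n(t)\le\delta^{-9/10}.
\end{gathered}
\end{equation}

Let $k\in\{4,10,n\}$. The geometric errors are measured by
\[
\gamma_k=|\eta|_{k+1/2}Z_4+|\eta|_3Z_k\quad\text{and}\quad\gamma_k'=|\eta|_{k+1/2}\|U\|_{2,1}+|\eta|_3\|U\|_{k-1,1}\lesssim\gamma_k.
\]
They satisfy
\begin{equation}\label{sigma}
\|\gamma_k\|_{L^2(I_t)}+\sup_{I_t}\gamma_k'\lesssim\sigma_k(t):=M_4(t)\Big(\sup_{I_t}|\eta|_{k+1/2}+\delta^2M_k(t)\Big).
\end{equation}
From \eqref{prod}, \eqref{coef} and \eqref{R}, we obtain
\begin{equation}\label{geo}
\begin{aligned}
\|\chi_zP\|_{k-1,0}+\|\nabla\chi\otimes v_t\|_{k-1,0}+\|F\|_{k,0}+\|G\|_{k,0}+\|\ell\|_{k,1}&\lesssim\gamma_k,\\
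\|R\|_{k,0}+\|\ell\|_{k,0}+\|\ell\|_{k-1,1}+|v_\Gamma\cdot\nH\eta|_{k-1/2}&\lesssim\gamma_k'.
\end{aligned}
\end{equation}
For example, $\|aX\|_{k,0}\lesssim\|a\|_{k,0}[X]_2+[a]_2\|X\|_{k,0}\lesssim\gamma_k$.

Since $w^0_\Gamma=0$, the kinematic condition becomes
\begin{equation}\label{kin}
\eta_t=-\dH\int_0^1V_H\,dz+(\ell_3)_\Gamma-v_\Gamma\cdot\nH\eta.
\end{equation}
Let $\tilde v=Jv-v^0=V_H+\ell_H+\chi_zv$. Then \eqref{kin} and \eqref{omega} give
\begin{equation}\label{etat}
\begin{aligned}
|\eta_t|_{k-1/2}&\lesssim\|V\|_{k+1/2,0}+\gamma_k',\\
\|\tilde v\|_{k,0}+|\eta_t|_{k-1}+[\omega-w^0]_{k-1}&\lesssim\|V\|_{k,0}+\gamma_k'.
\end{aligned}
\end{equation}
The integrals of $Jv$, $v^0$ and $\ell_H$ over $\Omega$ vanish. Hence $\overline V=-\int_\Omega\chi_zv$, and Poincar\'e's inequality gives
\begin{equation}\label{poin}
\|V\|_{k,1}\lesssim\|\nabla V\|_{k,0}+\gamma_k'.
\end{equation}

We record what follows directly from \eqref{boot}. Since $|\eta|_k\le\delta\cE_k+\delta^2|\pi|_k$, we have
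\begin{equation}\label{first}
|\eta|_n\lesssim\delta^{6/5},\qquad\sigma_4\le\sigma_{10}\lesssim\delta(1+t)^{-3},\qquad\sigma_n\lesssim\delta^{3/20}(1+t)^{-3}.
\end{equation}
Put $\mu=\|U\|_{n,1}$ and $\kappa=[U]_3+[\nabla U]_3$. By \eqref{trace},
\[
\kappa\lesssim\rho+\|U-U^0\|_{3,1}^{1/2}\|U-U^0\|_{3,2}^{1/2}.
\]
In $L^2(I_t)$, the two norms on the right are bounded by $C\delta^{1/5}$ and $C\delta^{-1/10}(1+t)^{-3}$, respectively. Thus $\|\kappa\|_{L^2(I_t)}\lesssim(1+t)^{-3/2}$. Together with \eqref{geo} and \eqref{first}, this yields
\begin{equation}\label{alpha}
\sup_{[0,T]}\|U\|_{n,0}+\int_0^T\alpha\,dt\lesssim1,\qquad\text{where }\alpha=\kappa+\kappa^2+\mu^2+\rho+\rho^2.
\end{equation}

We now subtract the equations for $U^0$ from \eqref{weak}. For $\Phi=E\phi\in\cV_0$, we find
\begin{equation}\label{Veq}
\int_\Omega(V_t+\delta^{-2}\nH\theta)\cdot\Phi+\nabla V:\nabla\Phi=-(T_1+T_2+T_3)(\Phi),
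\end{equation}
with
\begin{align*}
T_1(\Phi)&=\int_\Omega(\chi_zP+E\ell_t)\cdot\Phi+(F+\nabla E\ell):\nabla\Phi,\\
T_2(\Phi)&=\int_\Omega\big(\tilde v\cdot\nH U+(\omega-w^0)U_z+u^0\cdot\nabla(V+E\ell)\big)\cdot\Phi,\\
T_3(\Phi)&=\eps^2\int_\Omega(w^0_t+u^0\cdot\nabla w^0)\phi_3+\nabla w^0\cdot\nabla\phi_3.
\end{align*}
By \eqref{R}, $\|\ell_t\|_{k-1,0}\le\|R_t\|_{k-1,0}\lesssim\gamma_k+[v]_{k-1}|\eta_t|_{k-1/2}$. By \eqref{trace} and \eqref{alpha}, $[v]_{k-1}\lesssim\mu^{1/2}$. Furthermore, $\partial_z\phi_3=-\dH\Phi_H$ gives $\|\phi_3\|_{k-1,1}\lesssim\|\Phi\|_{k,1}$. Using \eqref{geo} and \eqref{etat}, we therefore obtain
\begin{equation}\label{T}
\begin{aligned}
|T_1(\Lambda^{2k}\Phi)|&\lesssim\big(\gamma_k+\mu^{1/2}\gamma_k'+(\mu\,\cE_k\|V\|_{k,1})^{1/2}\big)\|\Phi\|_{k,1},\\
|T_2(\Lambda^{2k}\Phi)|&\lesssim\mu(\cE_k+\gamma_k')\|\Phi\|_{k,1}+\rho(\|V\|_{k,1}+\gamma_k)\|\Phi\|_{k,0},\\
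|T_3(\Lambda^{2k}\Phi)|&\lesssim\eps^2\rho\|\Phi\|_{k,1}\le\delta\rho\|\Phi\|_{k,1}.
\end{aligned}
\end{equation}
The last inequality is the only place where $\eps^2\le\delta$ is used.

Write $\langle\cdot,\cdot\rangle_k$ for the $L^2$ pairing after applying $\Lambda^k$ to both arguments. By \eqref{kin}, the gravity term is
\[
\delta^{-2}\langle\nH\theta,V\rangle_k=\frac12\frac d{dt}\delta^{-2}|\theta|_k^2-T_4,\qquad
T_4=\delta^{-2}\big\langle\theta,(\ell_3)_\Gamma-v_\Gamma\cdot\nH\eta-\delta^2\pi_t\big\rangle_k.
\]
The trace theorem and the usual commutator estimate give
\[
|(\ell_3)_\Gamma|_k\lesssim\|G\|_{k-1/2,0}\lesssim\kappa|\eta|_k+\mu|\eta|_3,\qquad
|\langle\theta,v_\Gamma\cdot\nH\theta\rangle_k|\lesssim(\kappa|\theta|_k+\mu|\theta|_3)|\theta|_k.
\]
Since $\eta=\theta+\delta^2\pi$ and $\delta^{-1}|\theta|_3\le\cE_{k-1}$, it follows that
\begin{equation}\label{T4}
|T_4|\lesssim\cE_k\big(\kappa\cE_k+\mu\cE_{k-1}+\delta\rho(1+\kappa+\mu)\big).
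\end{equation}

To obtain dissipation for $\theta$, which has mean zero, we introduce the test field
\[
\psi=E\big(-\nH\Delta_H^{-1}\Lambda^{-2}\theta,\ z\Lambda^{-2}\theta\big)\in\cV_0.
\]
It satisfies
\[
\langle\nH\theta,\psi\rangle_k=|\theta|_{k-1}^2,\qquad\|\psi\|_{k,1}\lesssim|\theta|_{k-1},\qquad\|\psi_t\|_{k,0}\lesssim\|V\|_{k,0}+\gamma_k'+\delta\rho.
\]
Let $L_k=\frac12\cE_k^2+c_1\langle V,\psi\rangle_k$ with a small constant $c_1>0$. We test \eqref{Veq} with $\Lambda^{2k}(V+c_1\psi)$. This is legitimate because $V\in L^2H^{n,1}\cap H^1H^{n-1,0}$. The result is
\[
L_k'+\|\nabla V\|_{k,0}^2+c_1\delta^{-2}|\theta|^2_{k-1}
=c_1\langle V,\psi_t\rangle_k-c_1\langle\nabla V,\nabla\psi\rangle_k+T_4-\sum_{i=1}^3T_i\big(\Lambda^{2k}(V+c_1\psi)\big).
\]
We fix $c_1$ so that the first two terms on the right are absorbed by \eqref{poin}, up to $C(\gamma_k'+\delta\rho)^2$. In \eqref{T}, we use $\|V+c_1\psi\|_{k,1}^2\lesssim\cD_k$ and $\|V+c_1\psi\|_{k,0}\lesssim\cE_k$. Young's inequality and \eqref{T4} then prove the following lemma, with $s_k=\gamma_k+(1+\mu)\gamma_k'$.

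\begin{lem}[Energy estimate]\label{lem:en}
Assume \eqref{boot}, and let $k\in\{4,10,n\}$. Then $L_k$ is comparable to $\cE_k^2$, and
\[
L_k'+c\,\cD_k\le C\alpha L_k+C\delta^2(\rho+\rho^2)+Cs_k^2,\qquad\text{where }\|s_k\|_{L^2(I_t)}\lesssim\sigma_k(t).
\]
\end{lem}

\subsection{The modified height}
The error $\sigma_n$ contains $|\eta|_{n+1/2}$, which is half a derivative beyond the energy. Let $\partial$ be one of the two horizontal derivatives, and put
\[
h=\partial^n\eta,\qquad\xi=\partial^n\chi,\qquad Y=\partial^nU,\qquad\mathfrak e=|\eta|_{n+1/2}Z_4+|\eta|_4Z_n.
\]
Let a dot denote the derivative at $s=0$ along $(\chi+s\xi,U+sY,q+s\partial^nq)$, with $\Phi$ fixed. Applying $\partial^n$ to \eqref{weak} gives
\begin{equation}\label{diff}
\begin{gathered}
\int_\Omega\big(J(Y_t+\delta^{-2}\nH h)+\partial^n\cC\big)\cdot\Phi+\dot\cS(\Phi)=-\int_\Omega[\partial^n,J]P\cdot\Phi+F^1:\nabla\Phi,\\
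(\Dv_\chi U)^{\cdot}=G^1.
\end{gathered}
\end{equation}
Here $F^1$ and $G^1$ collect the terms in which no single factor carries all $n$ derivatives. For $0<l<n$, the estimates \eqref{prod} and \eqref{coef} give
\[
\|\partial^la\,\partial^{n-l}X\|_{1/2,0}\lesssim[a]_3\|X\|_{n-1/2,0}+[a]_{n-1/2}\|X\|_{3,0}\lesssim\mathfrak e.
\]
In the same way, $[\partial^nA-\dot A]_{1/2}\lesssim|\eta|_4|\eta|_{n+1/2}$. The terms $\partial^lJ\,\partial^{n-l}P$ with $0<l<n$ are bounded in $L^2(\Omega)$ by $C\mathfrak e$, and
\[
\|(\partial^nJ)P\|_{-1/2,0}\lesssim[\chi_z]_{n-1/2}\|P\|_{2,0}\lesssim\mathfrak e.
\]
Therefore,
\begin{equation}\label{rem}
\|F^1\|_{1/2,0}+\|G^1\|_{1/2,0}+\|[\partial^n,J]P\|_{-1/2,0}\lesssim\mathfrak e.
\end{equation}

The terms with $\nabla\xi$ in $\dot\cS$ do not have this extra half derivative. We move them to the boundary by means of the good unknowns
\[
U^\sharp=Y-\xi D_3U\in\cV,\qquad q^\sharp=\partial^nq-\xi D_3q\in L^2(\Omega).
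\]
The definition of $D_j$ gives
\[
\dot J=JD_3\xi,\qquad(D_ju)^\cdot=D_ju^\sharp+\xi D_3D_ju,\qquad(D_j\phi)^\cdot=-D_j\xi\,D_3\phi.
\]
Since $D\cdot u=0$, it follows that $\Dv_\chi U^\sharp=G^1$. It also follows that
\begin{align*}
\dot\cS(\Phi)=\cS_\chi(U^\sharp,q^\sharp;\Phi)&+\int_\Omega J\big(D_3(\xi\mathsf T_{ij})D_j\phi_i-D_j(\xi\mathsf T_{ij})D_3\phi_i\big)\\
&+\int_\Omega\xi\,(D_j\mathsf T_{ij})\,\partial_z\phi_i.
\end{align*}
In the first integral, the terms with $j=3$ cancel. For $j=1,2$, we use the identity
\[
J(D_3fD_jg-D_jfD_3g)=\partial_z(f\partial_jg)-\partial_j(f\partial_zg)
\]
and $\xi|_{z=0}=0$. In the second integral, we insert the momentum equation. This yields
\begin{equation}\label{shape}
\dot\cS(\Phi)=\cS_\chi(U^\sharp,q^\sharp;\Phi)+\sum_{j=1}^2\int_\Gamma h\,(D_jU\cdot\partial_j\Phi-q\,\partial_j\Phi_j)\,dx+\int_\Omega\xi\,(P+J^{-1}\cC)\cdot\partial_z\Phi.
\end{equation}
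The calculation is made for smooth $\xi$ and $\Phi$, and extends by continuity to $\xi,\Phi\in H^1(\Omega)$.

The boundary integral in \eqref{shape} is a load $b$ with $|b|_{-1/2}\lesssim|h|_{1/2}Z_4\lesssim\mathfrak e$. By \eqref{omega}, \eqref{prod} and \eqref{alpha}, we have for $3\le k\le n$
\begin{equation}\label{C}
\|\cC\|_{k-1,0}\lesssim\|Jv\|_{k,0}\|U\|_{k,1}\lesssim\|U\|_{k,1}.
\end{equation}
Hence the last integral in \eqref{shape} has $\|\cdot\|_{*,1/2}$ norm at most $C[\xi]_{1/2}Z_4\lesssim\mathfrak e$. Since $\overline Y=0$, we also have $|\overline{U^\sharp}|\lesssim\mathfrak e$.

We may thus read \eqref{diff} as the stationary problem \eqref{stat} for $(U^\sharp,q^\sharp)$. We apply \eqref{hidden} to the boundary load, and \eqref{statest} with $k=1/2$ to the other remainders. Since $|h(D_3w)_\Gamma|_{1/2}\lesssim\mathfrak e$ by the divergence condition, we obtain
\[
\big|\partial^nw_\Gamma+B_\chi(Y_t+\delta^{-2}\nH h+J^{-1}\partial^n\cC)\big|_{1/2}\lesssim\mathfrak e.
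\]
Moreover, \eqref{B} and \eqref{prod} give
\[
\delta^{-2}|(B_\chi-B_0)\nH h|_{1/2}+|[\partial^n,v_\Gamma]\cdot\nH\eta|_{1/2}\lesssim\mathfrak e.
\]
Set $\beta=B_\chi Y$. Differentiating the kinematic condition now gives the equation for the modified height $h+\beta$,
\begin{equation}\label{mod}
(h+\beta)_t+v_\Gamma\cdot\nH h+\delta^{-2}\Theta h=r_1+r_2,
\end{equation}
where
\[
|r_1|_{1/2}\lesssim\mathfrak e\quad\text{and}\quad r_2=(\partial_tB_\chi)Y-B_\chi(J^{-1}\partial^n\cC).
\]
By \eqref{B} and \eqref{alpha}, we have $|\beta|_1\lesssim1$, $|\beta|_2\lesssim\mu$ and $|r_2|_1\lesssim|\eta_t|_3+\|\cC\|_{n,0}$. The identities \eqref{omega} give $|\eta_t|_3+[\omega]_2\lesssim Z_4$. The identity $\omega=w-R_3-\chi_t$, together with $w_z=G-\dH v$ and \eqref{etat}, gives $\|\omega\|_{n,0}\lesssim\mu+\gamma_n+\rho$. Using \eqref{prod} for $\cC$, we conclude that
\begin{equation}\label{r2}
|r_2|_1\lesssim Z_4(1+\mu+\gamma_n+\rho).
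\end{equation}

We use \eqref{mod} only at high frequencies. Define the multiplier
\[
\fm=\Lambda^{1/2}\min\{1,(\delta\Lambda-1)_+\}.
\]
For $s\ge1/2$, it satisfies
\begin{equation}\label{m}
|\fm f|_0\le\delta^{s-1/2}|f|_s\quad\text{and}\quad|f|_{1/2}\lesssim|\fm f|_0+\delta^{-1/2}|f|_0.
\end{equation}
As a function of $\lambda\ge1$, its symbol has derivative $O(\lambda^{-1/2})$. Hence $|\fm(\lambda)-\fm(\lambda')|\lesssim|\lambda-\lambda'|/\sqrt{\lambda'}$, and Young's inequality for Fourier series gives
\[
|[\fm,v_\Gamma\cdot\nH]h|_0\lesssim|v_\Gamma|_3|h|_{1/2}\lesssim\mathfrak e.
\]
The function $\tilde h=\fm(h+\beta)$ solves
\[
\tilde h_t+v_\Gamma\cdot\nH\tilde h=\delta^{-2}\Theta(\fm\beta-\tilde h)+v_\Gamma\cdot\nH\fm\beta-[\fm,v_\Gamma\cdot\nH]h+\fm(r_1+r_2).
\]
Since $\Theta$ is bounded and nonnegative, \eqref{m} gives
\[
\delta^{-2}\langle\Theta(\fm\beta-\tilde h),\tilde h\rangle_0\le\tfrac14\delta^{-2}\langle\Theta\fm\beta,\fm\beta\rangle_0\lesssim\delta|\beta|_2^2\lesssim\delta\mu^2.
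\]
It also gives $|v_\Gamma\cdot\nH\fm\beta|_0\lesssim\delta^{1/2}Z_4\mu$ and $|\fm r_2|_0\le\delta^{1/2}|r_2|_1$.

Let $\mathcal H^2$ be the sum of $|\tilde h|_0^2$ over the two choices of $\partial$. By \eqref{m} and \eqref{first},
\[
|\eta|_{n+1/2}\lesssim\mathcal H+\delta^{1/2}\quad\text{and}\quad\mathcal H(0)\lesssim\delta^{1/2}.
\]
Testing the equation for $\tilde h$ with $\tilde h$ and using \eqref{r2}, we therefore obtain
\[
\frac d{dt}\mathcal H^2\lesssim\delta\mu^2+\varrho\,(\mathcal H^2+\delta),\qquad\varrho=Z_4(1+\mu+\gamma_n+\rho)+\delta^{-1/2}|\eta|_4Z_n.
\]
Finally, \eqref{boot}, \eqref{first} and \eqref{alpha} imply $\|\varrho\|_{L^1(I_t)}\lesssim M_4(t)$. Gronwall's inequality gives the following bound.

\begin{lem}[Half a derivative for the surface]\label{lem:half}
Assume \eqref{boot}. Then
\[
\sup_{[0,T]}|\eta|_{n+1/2}\le C\delta^{1/2}\exp\Big(C\sum_{0\le j\le T}M_4(T-j)\Big),
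\]
where the sum runs over integers $j$.
\end{lem}

\section{Global existence and uniqueness}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:loc} provides a local strong solution. Assumption~\ref{asu} and \eqref{geo} give $\cE_n(0)\lesssim\delta$ and $M_n(0)\lesssim1$. For small $\delta$, the inequalities \eqref{boot} therefore hold strictly at $t=0$. Their left-hand sides are continuous in $t$. We assume that they hold on $[0,T]$ and improve each of them, with constants depending only on $K$.

\emph{Step 1. The energy of order $10$.} By \eqref{first}, $\int_0^Ts_{10}^2\lesssim\delta^2$. Lemma~\ref{lem:en}, \eqref{alpha} and Gronwall's inequality give
\begin{equation}\label{s1}
\sup_{[0,T]}\cE_{10}^2+\int_0^T\cD_{10}\,dt\lesssim\delta^2.
\end{equation}

\emph{Step 2. Decay of the energy of order $4$.} On $I_t$, interpolation and \eqref{first} give
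\[
|\eta|_{9/2}\le|\eta|_4^{1/2}|\eta|_5^{1/2}\lesssim\delta^{8/5}M_4(t)^{1/2}.
\]
Hence $\sigma_4\lesssim\delta(1+t)^{-9/2}$, and $\int_0^T(1+t)^7s_4^2\,dt\lesssim\delta^2$.

For all $\lambda,\tau>0$, we have $\lambda^{-2}\ge\tau^{-1}-\tau^{-7}\lambda^{12}$. Thus $\cE_3^2\ge\tau^{-1}\cE_4^2-\tau^{-7}\cE_{10}^2$. We choose $\tau$ as a small multiple of $1+t$ and use \eqref{s1} to find
\[
c\,\cD_4\ge7(1+t)^{-1}L_4-C\delta^2(1+t)^{-7}.
\]
Lemma~\ref{lem:en} then gives
\[
\big((1+t)^7L_4\big)'\lesssim\alpha(1+t)^7L_4+\delta^2+(1+t)^7\big(\delta^2(\rho+\rho^2)+s_4^2\big).
\]
By Gronwall's inequality and Lemma~\ref{lem:PE}, $(1+t)^7L_4\lesssim\delta^2(1+t)$. This means that
\begin{equation}\label{s2}
\cE_4(t)\lesssim\delta(1+t)^{-3}.
\end{equation}

\emph{Step 3. The parabolic norms.} Let $I=[\max(0,t-2),t]$. The estimates \eqref{etat}, \eqref{boot} and \eqref{first}, together with $\|V\|_{n+1/2,0}^2\le\|V\|_{n,0}\|V\|_{n,1}$, give
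\[
\|\eta\|_{\mathbb H^{10}}\lesssim\delta^{3/20}\quad\text{on }I.
\]
Hence Lemma~\ref{lem:mr} applies at order $k-1$ for $k\in\{4,n\}$, with $f=-\delta^{-2}J\nH\eta-\cC$. If $t\le2$, we apply it directly. If $t>2$, we first multiply $(U,q)$ by a cutoff in time that vanishes at $t-2$ and equals $1$ on $I_t$. This adds a force bounded by $C\|U\|_{k-1,0}$. By \eqref{C} and \eqref{alpha}, $\|\cC\|_{L^2(I;H^{k-1,0})}\lesssim\sup_I\|Jv\|_{k,0}$. In both cases we obtain
\begin{align*}
M_k(t)&\lesssim e^{-ct}+\sup_I\big(\|U\|_{k,0}+\|Jv\|_{k,0}+\delta^{-2}|\eta|_k\big)\\
&\lesssim e^{-ct}+\sup_I\big(\delta^{-1}\cE_k+\gamma_k'\big).
\end{align*}
Using \eqref{s2} for $k=4$, \eqref{boot} for $k=n$, and \eqref{first} for both, we arrive at
\begin{equation}\label{s3}
M_4(t)\lesssim(1+t)^{-3}\quad\text{and}\quad M_n(t)\lesssim\delta^{-4/5}.
\end{equation}

\emph{Step 4. The highest order.} Lemma~\ref{lem:half} and \eqref{s3} give
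\begin{equation}\label{s4}
\sup_{[0,T]}|\eta|_{n+1/2}\lesssim\delta^{1/2}.
\end{equation}
Therefore $\sigma_n\lesssim\delta^{1/2}(1+t)^{-3}$, and Lemma~\ref{lem:en} yields
\begin{equation}\label{s5}
\sup_{[0,T]}\cE_n^2+\int_0^T\cD_n\,dt\lesssim\delta.
\end{equation}

\emph{Step 5. Conclusion.} If $\delta_0=\delta_0(K)$ is small, then \eqref{s3}, \eqref{s4} and \eqref{s5} improve all four inequalities in \eqref{boot} by a factor of two. By continuity, they hold as long as the solution exists. They keep $|\eta|_{23/2}$ below $c_0/2$ and keep $\|U\|_{10,1}$ bounded. Proposition~\ref{prop:loc} can thus be applied repeatedly with a fixed time step. The solution is global, and it is unique by the same proposition.

The decay \eqref{decay} is contained in \eqref{s3}. For \eqref{conv}, we write
\[
v-v^0=V_H+\ell_H,\qquad w-w^0=\ell_3-\int_0^z\dH V_H,\qquad\eta=\theta+\delta^2\pi.
\]
The terms with $V$ and $\theta$ are bounded by \eqref{s1}. The terms with $\ell$ are bounded by \eqref{geo} and \eqref{first}, and the term with $\pi$ by Lemma~\ref{lem:PE}.
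\end{proof}

\end{document}
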